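# A short proof of the Bandman–Libgober bound for automorphisms of affine surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman and Libgober bounded the number of automorphisms of a smooth affine surface of general type which maps onto a hyperbolic curve. Their bound involves the Euler characteristic and the characteristic variety of the fundamental group. We prove the same bound without the finiteness theorem for varieties of general type and without the Suzuki–Zaidenberg theorem on degenerate fibers. An arrangement of five lines illustrates the result.

## 1. Introduction

Let $S$ be a smooth complex affine surface. By a *pencil* on $S$ we mean a surjective morphism $\varphi:S\to\Gamma$, with connected general fiber, onto a smooth curve of negative Euler characteristic. Each pencil determines a component $W_\varphi$ of the characteristic variety of $\pi_1(S)$ passing through the trivial character (see Section 2).

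Let $\nu_\varphi$ be the length of the orbit of $W_\varphi$ under $\operatorname{Aut}(S)$. For $i>0$, let $n_i(S)$ be the number of $i$-dimensional components through the trivial character. For a curve $C$ put $L(C)=\#\operatorname{Aut}(C)$. We prove the following result of T. Bandman and A. Libgober ([1], Theorem 4).

**Theorem 1.** *Let $S$ be a smooth affine surface of general type. For every pencil $\varphi:S\to\Gamma$ and all but finitely many of its fibers $F_t$,*
$$\#\operatorname{Aut}(S)\le \nu_\varphi\cdot L(\Gamma)\cdot L(F_t).\tag{1}$$
*For every $i>0$ with $n_i(S)\ne0$,*
$$\#\operatorname{Aut}(S)\le 252\,n_i(S)\,e(S).\tag{2}$$

The statement rests on D. Arapura's correspondence between pencils and components [2], which we use only to translate between the two. The division of the count into orbit, base and fiber is visible in (1), and we take it from [1]. The proof in [1] depends on two further substantial theorems. We dispense with both.

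The first is the finiteness of $\operatorname{Aut}(S)$ for varieties of general type ([3], [4]). It serves there to find one fiber which distinguishes all the automorphisms preserving every fiber. We distinguish only finitely many at a time. The resulting bound is uniform, so finiteness comes out as a consequence.

The second is the theorem of M. Suzuki [5] and M. Zaidenberg [6] on Euler characteristics of degenerate fibers, which gives
$$e(\Gamma)\,e(F)\le e(S)\tag{3}$$
for a general fiber $F$. Their proofs use plurisubharmonic functions, and R. V. Gurjar [7] later found a more algebro-geometric one (see the account in [8], §2.2). That theorem also describes the case of equality, which is not needed here. We derive (3) in a few lines from $H_3(S)=0$. About a degenerate fiber we need to know only that it is a nonempty curve.

The mechanism of this derivation, which combines duality, the exact sequence of a pair and the homology of a bundle over a circle, is not new. W. Neumann and P. Norbury relate the cohomology of a special fiber to invariant cycles for polynomials on $\mathbb C^n$ ([9], Theorem 1.4). The closest argument I know is the proof of (3) for *compact* surfaces by N. Honda and J. Viaclovsky ([10], §3.2). They retract a neighborhood of a fiber onto that fiber and follow the class of the general fiber under the retraction. In the affine case neither step is required.

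Section 2 contains the background and three lemmas. Theorem 1 is proved in Section 3, and the Appendix gives an example.

We use the following terminology. Homology has rational coefficients, and $e$ is the topological Euler characteristic. A smooth connected curve $C$ is *hyperbolic* if $e(C)<0$. A surface $S$ is of *general type* if $S=\overline S\setminus D$, where $\overline S$ is smooth and projective, $D$ has normal crossings, and some system $|m(K_{\overline S}+D)|$ with $m>0$ defines a birational map. Automorphisms are biregular; for biholomorphic ones see Remark 2.

## 2. Preliminaries: pencils and their fibers

Write $\operatorname{Char}(X)=\operatorname{Hom}(\pi_1(X),\mathbb C^*)$. The *characteristic variety* of $S$ is the algebraic set
$$V(S)=\{\rho\in\operatorname{Char}(S): H^1(S,\mathbb C_\rho)\neq0\}.$$
Besides textbook topology and the classical theory of curves and surfaces, we use two results.

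**(A)** ([2], Proposition V.1.7; see also [11], Theorem 6.4.) For a smooth quasiprojective $S$, the rule $\varphi\mapsto W_\varphi=\varphi^*\operatorname{Char}(\Gamma)$ is a bijection from pencils, taken up to isomorphism of the target, to the positive-dimensional irreducible components of $V(S)$ containing $1$.

**(B)** (Andreotti–Frankel [12].) A smooth affine surface has $H_3(S)=0$. This is the standard consequence of Morse theory for the squared distance to a general point of the ambient affine space.

The first lemma is classical (Hurwitz [13], Oikawa [14]).

**Lemma 1.** *A hyperbolic curve $C$ satisfies $L(C)\le42|e(C)|$. If $C$ is not compact, then $L(C)\le 6|e(C)|$.*

*Proof.* Suppose that the quotient of $C$ by the finite group $\operatorname{Aut}(C)$ has genus $h$, has $p$ punctures, and has branch points of orders $m_j\geq 2$. By the Riemann–Hurwitz formula,
$$0<\frac{|e(C)|}{L(C)}=2h-2+p+\sum_j\Bigl(1-\frac1{m_j}\Bigr).$$
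For $p=0$ the least positive value of the right side is Hurwitz's $1/42$. For $p\ge1$ a positive value is at least $1/2$, unless $h=0$, $p=1$ and there are exactly two branch points. In that case it equals $1-1/m_1-1/m_2\ge1/6$. $\square$

From now on $S$ is a smooth affine surface of general type and $\varphi:S\to\Gamma$ is a pencil. After blowing up points of $D$, we may assume that $\varphi$ extends to a morphism $\overline S\to\overline\Gamma$. The system $|m(K_{\overline S}+D)|$ remains birational, because logarithmic pluricanonical forms pull back to such forms.

Choose a finite set $B\subset\Gamma$ such that for $t\in\Gamma\setminus B$ the complete fiber $\overline F_t$ is smooth, connected and transversal to $D$. By Ehresmann's theorem for the pair $(\overline S,D)$, the map $\varphi$ is a topological fiber bundle over $\Gamma\setminus B$. Its fiber $F$ is a smooth connected affine curve, so
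$$H_2(F)=0,\qquad e(F)=1-b_1(F).$$

**Lemma 2.** *The curve $F$ is hyperbolic.*

*Proof.* By adjunction, $-e(F)=(K_{\overline S}+D)\cdot\overline F_t$. This degree is positive, since the birational map given by $|m(K_{\overline S}+D)|$ is not constant on a general $\overline F_t$. $\square$

**Lemma 3.** $e(\Gamma)\,e(F)\le e(S)$.

*Proof.* Put $r=\#B$, $Z=\varphi^{-1}(B)$, $U=S\setminus Z$ and $h_j=\dim H_j(S,U)$. Duality in the oriented real four-manifold $S$ gives
$$H_j(S,U)\cong H_c^{4-j}(Z).$$
As $Z$ is a curve, $h_0=h_1=0$ and $h_2$ is the number of its irreducible components. Thus $h_2\ge r$, because $\varphi$ is onto.

To bound $h_3$, let $T$ be the preimage of $r$ disjoint open discs centered at the points of $B$. By (B), the boundary map $H_3(S,U)\to H_2(U)$ is injective. By excision it factors as
$$H_3(S,U)\cong H_3(T,T\setminus Z)\longrightarrow H_2(T\setminus Z)\longrightarrow H_2(U),$$
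so $h_3\le b_2(T\setminus Z)$. Each of the $r$ components $E$ of $T\setminus Z$ is an $F$-bundle over a punctured disc, and has the exact Wang sequence
$$0=H_2(F)\longrightarrow H_2(E)\longrightarrow H_1(F).$$
Hence $h_3\le r\,b_1(F)$. Since $U$ is an $F$-bundle over $\Gamma\setminus B$, we obtain
$$e(S)=e(U)+h_2-h_3+h_4\ \ge\ (e(\Gamma)-r)\,e(F)+r-r\,b_1(F)=e(\Gamma)\,e(F).\qquad\square$$

## 3. Automorphisms of affine surfaces of general type

We first count the automorphisms preserving one pencil. This step does not use (A). Put
$$G_\varphi=\{f\in\operatorname{Aut}(S):\ \varphi\circ f=\alpha\circ\varphi\ \text{ for some }\alpha\in\operatorname{Aut}(\Gamma)\}.$$

**Theorem 2.** *For all but finitely many $t\in\Gamma$,*
$$\#G_\varphi\le L(\Gamma)\,L(F_t)\le252\,e(S).$$

*Proof of Theorem 2.* Since $\varphi$ is onto, $f$ determines $\alpha$, and $f\mapsto\alpha$ is a homomorphism $G_\varphi\to\operatorname{Aut}(\Gamma)$. Its kernel $N$ acts on every fiber.

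Let $A$ be any finite subset of $N$. Two distinct automorphisms agree only on a proper algebraic subset of $S$, and such a subset contains only finitely many fibers. So the restriction map $A\to\operatorname{Aut}(F_t)$ is injective for all but finitely many $t$. For such $t\notin B$, Lemmas 1 and 2 give
$$\#A\le L(F_t)\le6|e(F)|.$$
The last number does not depend on $A$. Therefore $N$ is finite, and we may take $A=N$. By Lemmas 1 and 3, and because $e(\Gamma)$ and $e(F)$ are both negative,
$$\#G_\varphi\le L(\Gamma)\cdot\#N\le L(\Gamma)\,L(F_t)\le42|e(\Gamma)|\cdot6|e(F)|\le252\,e(S).\qquad\square$$

*Proof of Theorem 1.* The group $\operatorname{Aut}(S)$ permutes the components of $V(S)$ through $1$ and preserves their dimensions. We have $f^*W_\varphi=W_{\varphi\circ f}$, so by (A) the stabilizer of $W_\varphi$ is $G_\varphi$. Thus
$$\#\operatorname{Aut}(S)=\nu_\varphi\cdot\#G_\varphi,$$
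and the first inequality of Theorem 2 gives (1).

If $n_i(S)\neq0$, then (A) provides a pencil with $\dim W_\varphi=i$. For this pencil $\nu_\varphi\le n_i(S)$, and Theorem 2 gives (2). $\square$

**Remark 1.** If $\Gamma$ is not compact, the second bound of Lemma 1 applies to it as well, and $252$ may be replaced by $36$.

**Remark 2.** The proof also covers biholomorphic automorphisms. By the big Picard theorem in the form given in [15], a holomorphic map from a smooth quasiprojective variety to a hyperbolic curve is regular. Hence $\varphi\circ f$ is a pencil for every biholomorphic $f$, and the automorphisms induced on general fibers are regular. A proper analytic subset of $S$ contains at most countably many fibers. So (2) holds unchanged, and (1) holds for all but countably many $t$.

## Appendix: An arrangement of five lines

Let $S$ be the complement of a line arrangement in $\mathbb P^2$, and assume that it is of general type. The base of any pencil on $S$ is rational and hyperbolic, hence not compact. By Remark 1,
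$$\#\operatorname{Aut}(S)\le36\,n_i(S)\,e(S)\qquad\text{whenever } n_i(S)\ne0.\tag{4}$$

**Example 1.** Let $C=\mathbb P^1\setminus\{0,1,\infty\}$ and $S=C\times C$. This is the complement of the lines $x=0$, $x=1$, $y=0$, $y=1$ and the line at infinity. It has $e(S)=1$. It is of general type, since $K+D$ has bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$.

By the Künneth formula, a character $(\rho_1,\rho_2)$ lies in $V(S)$ exactly when $\rho_1=1$ or $\rho_2=1$. Hence $n_2(S)=2$, and (4) gives $\#\operatorname{Aut}(S)\le72$. The automorphisms of the two factors, together with their interchange, generate a group of order $6\cdot6\cdot2=72$. So the constant in (4) is sharp.

**Example 2.** Remove one point from the surface of Example 1. The new surface is still of general type and has the same fundamental group, but its Euler characteristic is $0$. Thus (2) and (3) both fail. The surface is no longer affine, and the step of the proof that breaks down is (B): a small sphere around the deleted point gives a nonzero class in $H_3$.

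## References

1. T. Bandman, A. Libgober, *Counting rational maps onto surfaces and fundamental groups*, arXiv:math/0405018.
2. D. Arapura, *Geometry of cohomology support loci for local systems I*, J. Algebraic Geom. **6** (1997), 563–597.
3. S. Iitaka, *On logarithmic Kodaira dimension of algebraic varieties*, in: Complex Analysis and Algebraic Geometry, Iwanami, Tokyo, 1977.
4. F. Sakai, *Kodaira dimensions of complements of divisors*, in: Complex Analysis and Algebraic Geometry, Iwanami, Tokyo, 1977.
5. M. Suzuki, *Sur les opérations holomorphes du groupe additif complexe sur l'espace de deux variables complexes*, Ann. Sci. École Norm. Sup. (4) **10** (1977), 517–546.
6. M. G. Zaidenberg, *Isotrivial families of curves on affine surfaces and the characterization of the affine plane*, Math. USSR-Izv. **30** (1988), 503–532.
7. R. V. Gurjar, *A new proof of Suzuki's formula*, Proc. Indian Acad. Sci. Math. Sci. **107** (1997), 237–242.
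8. B. Hajra, *Smooth affine surfaces properly dominated by $\mathbf C^*\times\mathbf C^*$*, arXiv:2608.04214.
9. W. D. Neumann, P. Norbury, *Vanishing cycles and monodromy of complex polynomials*, Duke Math. J. **101** (2000), 487–497.
10. N. Honda, J. Viaclovsky, *Some remarks on fibrations in complex geometry*, arXiv:2504.14420.
11. A. I. Suciu, *Around the tangent cone theorem*, arXiv:1502.02279.
12. A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. **69** (1959), 713–717.
13. A. Hurwitz, *Ueber algebraische Gebilde mit eindeutigen Transformationen in sich*, Math. Ann. **41** (1892), 403–442.
14. K. Oikawa, *Notes on conformal mappings of a Riemann surface onto itself*, Kōdai Math. Sem. Rep. **8** (1956), 23–30.
15. P. Kiernan, *Extensions of holomorphic maps*, Trans. Amer. Math. Soc. **172** (1972), 347–355.
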